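\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}

\title[Majorants and fractional Sobolev--Poincar\'e inequalities]
{Majorants and improved fractional Sobolev--Poincar\'e inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A function with finite improved fractional seminorm on a John domain need not
extend to a function in $W^{\delta,p}(\R^n)$. We show that, after subtracting a
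median, it is dominated by such a function, with control of both the seminorm and
the distribution. The estimate holds at each scale separately, and it
characterizes John domains without any separation property. We also show that, on
an arbitrary domain of finite measure, the improved fractional
Sobolev--Poincar\'e inequality is equivalent to the existence of such majorants.
In particular, it always improves itself to a capacitary inequality of strong
type.
\end{abstract}

\maketitle

\section{Introduction}

Let $G\subset\R^n$ be a $c$-John domain (see Definition~\ref{d.john}) and let
$1\le p<n$. Every $u\in W^{1,p}(G)$ satisfies the classical Sobolev--Poincar\'e
inequality
\begin{equation}\label{e.classical}
\int_G |u-u_G|^{np/(n-p)}\,dx\le C\bigg(\int_G|\nabla u|^p\,dx\bigg)^{n/(n-p)}.
\end{equation}
This is due to Martio \cite{Mar} and Reshetnyak \cite{R} for $p>1$, and to
Bojarski \cite{B} for $p=1$. Reshetnyak's proof gives more than
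\eqref{e.classical}. It bounds $|u-u_G|$ pointwise by a Riesz potential, which is
defined on all of $\R^n$ and has its gradient in $L^p(\R^n)$. In the other
direction, Buckley and Koskela \cite{BK} showed that \eqref{e.classical} implies
the John condition for domains of finite measure that have a separation property.

This paper concerns the fractional case. For $0<\delta<1$, $1\le p<\infty$ and
$\tau>0$ we write
\begin{equation}\label{e.seminorm}
[u]_{\delta,p,\tau}^p=\int_G\int_{G\cap B(x,\tau\dist(x,\partial G))}
\frac{|u(x)-u(y)|^p}{|x-y|^{n+\delta p}}\,dy\,dx\,.
\end{equation}
If $\delta p<n$ and $0<\tau<1$, then John domains support the improved fractional
Sobolev--Poincar\'e inequality
\begin{equation}\label{e.improved}
\bigg(\int_G|u-u_G|^{q}\,dx\bigg)^{p/q}\le C\,[u]_{\delta,p,\tau}^p\,,
\qquad q=\frac{np}{n-\delta p}\,.
\end{equation}
Hurri-Syrj\"anen and V\"ah\"akangas \cite{HV} proved this for $p>1$. Dyda,
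Ihnatsyeva and V\"ah\"akangas \cite[Theorems 5.1 and 6.1]{DIV} settled the case
$p=1$, and proved the converse under the separation property. Weighted versions
were obtained in \cite{DD2,CDM}, and more irregular domains were treated in
\cite{Guo}; for recent two-weight estimates on cubes, see \cite{LW}. The closest
recent work is that of Huang, Lahti, Li and Wang \cite{HLLW}, which builds on
\cite{PS}. For $p=1$ they replace the left hand side of \eqref{e.improved} by a
Choquet integral with respect to the Hausdorff content
$\mathcal H^{n-\delta}_\infty$, and they gain the factor $1-\delta$ on the right.
They also treat $s$-John domains, which we do not consider. Their converse again
assumes the separation property.

These inequalities cannot be obtained by extending $u$ to $\R^n$, since on a John
domain the seminorm \eqref{e.seminorm} may be finite while the full Gagliardo
seminorm is infinite \cite[Proposition 3.4]{DIV}. We show that there is a
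one-sided substitute for an extension. Let $b$ be a median of $u$ in a $c$-John
domain $G$. In \S\ref{s.john} we find a function $v$ on $\R^n$ such that
\[
|u-b|\le v\ \text{ a.e.\ in }G,\qquad
|\{v>t\}|\le C(n,c)\,|\{|u-b|>t\}|\ \text{ for all }t\ge0,
\]
and
\begin{equation}\label{e.main}
\int_{\R^n}\int_{\R^n}\frac{|v(x)-v(y)|^p}{|x-y|^{n+\delta p}}\,dy\,dx
\le \frac{C(n,p,c)}{\delta\,\tau^{(1-\delta)p}}\,[u]_{\delta,p,\tau}^p\,.
\end{equation}
The same $v$ serves for all $0<\delta<1$, $1\le p<\infty$ and $0<\tau\le1$, and
the dependence on $\delta$ and $\tau$ is optimal. Thus every inequality on $\R^n$
that bounds a monotone functional by the Gagliardo seminorm has an improved
version on John domains, and \eqref{e.improved} is one instance. Another is
\begin{equation}\label{e.capintro}
\int_0^\infty \capa_{\delta,p}(\{|u-b|>t\})\,t^{p-1}\,dt
\le C(n,p,c)\,\frac{1-\delta}{\tau^{(1-\delta)p}}\,[u]_{\delta,p,\tau}^p\,,
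\end{equation}
where $\capa_{\delta,p}$ is the fractional capacity of $\R^n$. For $p=1$ this
capacity is comparable to $\mathcal H^{n-\delta}_\infty$, so \eqref{e.capintro}
extends the inequality of \cite{HLLW} on John domains to all $p<n/\delta$.

Inequality \eqref{e.main} follows by integration from an estimate for the
$L^p$-modulus of continuity of $v$ at a single scale, see Theorem~\ref{t.john}.
That estimate also allows us to decrease the right hand side of
\eqref{e.improved} to a seminorm of Besov type, see Corollary~\ref{c.john}.

We then drop the John condition. In \S\ref{s.general} we fix $\delta,p,\tau$ and
prove that a domain of finite measure supports \eqref{e.improved} if and only if
majorants of this kind exist. Consequently, wherever \eqref{e.improved} holds, it
implies the capacitary inequality and a complete description of the measures that
can replace $dx$ on its left hand side, for any exponent not less than $p$. No
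geometric assumption is made here, and an example in \S\ref{s.counter} shows that
the result covers domains which are not John. In \S\ref{s.necessary} we show that
\eqref{e.main}, with a constant independent of $\delta$, holds only on John
domains. The separation property is not needed for this.

The majorant is constructed in \S\ref{s.construction}. It is a regularized
maximal function of quantiles, of the type used by Str\"omberg \cite{S}. The main
point is to assign to each dyadic cube an interval of values of $u$, in such a way
that nearby cubes of different sizes get disjoint intervals. The energy of $u$ is
then counted only a bounded number of times, although all scales are used. This
combines Maz'ya's truncation method \cite{M} with covering arguments for level
sets, as in Gustin \cite{Gus} and Weigt \cite{W}. On $\R^n$, the connection
between majorants and capacitary inequalities is known, see for instance
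\cite{PS2}. We also note that, for $p>1$ and a John domain, inequality
\eqref{e.capintro} with an unspecified dependence on $\delta$ and $\tau$ can be
derived from the Riesz potential estimate in \cite{HV} and the potential theory
in \cite{AH}. That route does not give the estimate at a single scale, and it
relies on the John condition.

\section{Notation and preliminaries}

We always assume that $G$ is a domain of finite measure in $\R^n$, $n\ge2$, and
that $1\le p<\infty$. We write $d(x)=\dist(x,\partial G)$ for $x\in G$; this is a
bounded function. The Lebesgue measure of $E$ is $|E|$, its characteristic
function is $\chi_E$, and the mean value of $u$ over $E$ is $u_E=\fint_E u$. If
$\delta p<n$, then $q$ stands for $np/(n-\delta p)$. In \eqref{e.seminorm} we
allow $\tau=\infty$, in which case the inner integral is over $G$. Dyadic cubes
are half-open. If $I$ is a cube, then $\ell(I)$ is its side length and
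$\lambda I$ is the closed concentric cube of side length $\lambda\ell(I)$.

\begin{defn}\label{d.john}
Let $c\ge1$. A bounded domain $G$ is a $c$-John domain if it has a point $x_0$
with the following property. For each $x\in G$ there is a curve
$\gamma:[0,l]\to G$ from $x$ to $x_0$, parametrized by arc length, such that
$d(\gamma(t))\ge t/c$ for all $t\in[0,l]$.
\end{defn}

A number $b$ is a median of $u\in L^1(G)$ if both $\{u>b\}$ and $\{u<b\}$ have
measure at most $|G|/2$. We call $x$ a Lebesgue point of $u$ if
$\fint_{B(x,r)}|u(y)-u(x)|\,dy\to0$ as $r\to0$. Whenever a capacity is applied to
$\{|u-b|>t\}$, this set is understood to consist of Lebesgue points only.

\begin{defn}\label{d.majorant}
Let $b$ be a median of $u\in L^1(G)$. A lower semicontinuous function
$v:\R^n\to[0,\infty]$ is a $\Lambda$-majorant of $u-b$ if $|u(x)-b|\le v(x)$ at
every Lebesgue point $x\in G$ of $u$, and
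\[
|\{x\in\R^n: v(x)>t\}|\le\Lambda\,|\{x\in G:|u(x)-b|>t\}|
\quad\text{for every }t\ge0\,.
\]
\end{defn}

Let $v$ be measurable and finite almost everywhere on $\R^n$. We denote the left
hand side of \eqref{e.main} by $[v]_{\delta,p}^p$, and we set
\[
\omega_p(v,r)=\sup_{|h|\le r}\|v(\cdot+h)-v\|_{p}\,,\qquad
\Omega_v(r)=\fint_{B(0,r)}\|v(\cdot+h)-v\|_{p}^p\,dh\,.
\]
By Fubini's theorem,
\begin{equation}\label{e.polar}
[v]_{\delta,p}^p=(n+\delta p)|B(0,1)|\int_0^\infty\frac{\Omega_v(r)}{r^{1+\delta p}}\,dr
\le C(n,p)\int_0^\infty\frac{\omega_p(v,r)^p}{r^{1+\delta p}}\,dr\,.
\end{equation}
If $|B(0,r)|\ge2|\{v\ne0\}|$, then $v$ vanishes on at least half of every ball of
radius $r$. Hence
\begin{equation}\label{e.support}
\|v\|_p^p\le2\,\Omega_v(r)\le C(n)\,r^{\delta p}\,[v]_{\delta,p}^p
\qquad\text{if }|B(0,r)|\ge2|\{v\ne0\}|\,.
\end{equation}

We use two embedding theorems on $\R^n$. The first is the fractional Sobolev
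inequality \cite{M}, and the second is the embedding
$B^\delta_{p,q}\subset L^q$, see \cite{P}.

\begin{thm}\label{t.embedding}
Let $0<\delta<1$ and $\delta p<n$. There is $C=C(n,\delta,p)$ such that, for every
$v\in L^p(\R^n)$,
\[
\|v\|_q\le C\,[v]_{\delta,p}\qquad\text{and}\qquad
\|v\|_q^q\le C\int_0^\infty\big(r^{-\delta}\omega_p(v,r)\big)^q\,\frac{dr}r\,.
\]
\end{thm}

For $\delta p<n$ and $E\subset\R^n$ we define
\[
\capa_{\delta,p}(E)=\inf_g\ \delta(1-\delta)\,[g]_{\delta,p}^p\,,
\]
where $g\in L^p(\R^n)$ and $g\ge1$ almost everywhere in a neighbourhood of $E$.
The next lemma is Maz'ya's capacitary inequality, in the form that we need.

\begin{lem}\label{l.cap}
Let $\delta p<n$. If $v\ge0$ is lower semicontinuous, finite almost everywhere,
and $|\{v>0\}|<\infty$, then
\[
\int_0^\infty\capa_{\delta,p}(\{v>t\})\,t^{p-1}\,dt
\le4^p\,\delta(1-\delta)\,[v]_{\delta,p}^p\,.
\]
\end{lem}

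\begin{proof}
Let $g_k=\min\{(v-2^k)_+,2^k\}$, $k\in\Z$. The function $2^{-k}g_k$ is admissible
for the open set $\{v>2^{k+1}\}$, so the integral over $[2^{k+1},2^{k+2}]$ is at
most $4^p\delta(1-\delta)[g_k]_{\delta,p}^p$. Since
$\sum_k|g_k(x)-g_k(y)|=|v(x)-v(y)|$, we have
$\sum_k[g_k]_{\delta,p}^p\le[v]_{\delta,p}^p$.
\end{proof}

For $u\in L^1(G)$, $0<\tau\le1$ and $r>0$, the oscillation of $u$ at scale $r$ is
measured by
\[
D_{\tau,r}u(x)=\fint_{B(x,\,\tau\min\{r,d(x)\})}|u(x)-u(y)|\,dy\,,\qquad x\in G\,.
\]
If $y$ belongs to the ball in this formula, then $|x-y|<\tau d(x)$,
$r>|x-y|/\tau$, and the radius of the ball exceeds $|x-y|$. Jensen's inequality
and Fubini's theorem therefore give
\begin{equation}\label{e.scales}
\int_0^\infty\|D_{\tau,r}u\|_{L^p(G)}^p\,\frac{dr}{r^{1+\delta p}}
\le C(n)\,\frac{\tau^{\delta p}}{\delta p}\,[u]_{\delta,p,\tau}^p\,.
\end{equation}

\begin{lem}\label{l.smooth}
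Let $w\in L^1(G)$, $0<\tau\le1$ and $r>0$. There is a locally Lipschitz function
$\tilde w$ on $G$ such that, almost everywhere in $G$,
\[
|w-\tilde w|+\tau\min\{r,d\}\,|\nabla\tilde w|\le C(n)\,D_{\tau,r}w\,.
\]
\end{lem}

\begin{proof}
Fix $\vartheta\in C_c^\infty(B(0,1))$ with integral one, extend $w$ by zero, and
let $W(x,s)=s^{-n}\int w(y)\vartheta((y-x)/s)\,dy$. This function is smooth on
$\R^n\times(0,\infty)$. The derivatives of the kernel have integral zero, so
\[
|W(x,s)-\alpha|+s\,|\nabla_{x,s}W(x,s)|\le C(n)\fint_{B(x,s)}|w(y)-\alpha|\,dy
\]
for every $\alpha\in\R$. The function $\rho=\tau\min\{r,d\}$ is $1$-Lipschitz. It
remains to set $\tilde w(x)=W(x,\rho(x))$ and to take $s=\rho(x)$ and
$\alpha=w(x)$.
\end{proof}

\section{Counterexamples}\label{s.counter}

We first show that the factor in \eqref{e.main} cannot be improved on any bounded
domain.

\begin{prop}\label{p.sharp}
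Let $G$ be bounded, let $u(x)=x_1$, and let $b$ be its median. For each
$\Lambda\ge1$ there is $\kappa=\kappa(G,p,\Lambda)>0$ such that every
$\Lambda$-majorant $v$ of $u-b$ satisfies
\[
[v]_{\delta,p}^p\ge\frac{\kappa}{\delta\,\tau^{(1-\delta)p}}\,[u]_{\delta,p,\tau}^p
\qquad\text{for all }0<\delta<1\text{ and }0<\tau\le1\,.
\]
\end{prop}

\begin{proof}
Choose $R$ so that $|B(0,R)|=2\Lambda|G|$. By \eqref{e.support}, we have
$\Omega_v(r)\ge\frac12\|u-b\|_{L^p(G)}^p>0$ for $r\ge R$. The triangle inequality
gives $\Omega_v(Nr)\le N^p\Omega_v(r)$ for positive integers $N$. Hence
$\Omega_v(r)\ge\kappa_1\min\{r,1\}^p$ for all $r>0$, and \eqref{e.polar} yields
$[v]_{\delta,p}^p\ge\kappa_2/(\delta(1-\delta))$. Here $\kappa_1,\kappa_2>0$
depend only on $G$, $p$ and $\Lambda$. On the other hand, $|u(x)-u(y)|\le|x-y|$
implies that $[u]_{\delta,p,\tau}^p\le C(G,p)\,\tau^{(1-\delta)p}/(1-\delta)$.
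\end{proof}

Next we show that \eqref{e.improved} does not imply the John condition. For
\eqref{e.classical} this is seen by deleting a countable set from a ball
\cite{BK}; a related construction with nets on spheres appears in \cite{SWZ}. In
our case an argument is needed, because deleting points makes the seminorm
\eqref{e.seminorm} smaller.

\begin{prop}\label{p.nonjohn}
There is a bounded domain $G$ which is not a John domain, and on which
\eqref{e.improved} holds for all $u\in L^1(G)$ whenever $0<\delta<1$,
$1<\delta p<n$ and $0<\tau\le1$.
\end{prop}

\begin{proof}
For $j\ge1$ let $F_j$ be a finite $4^{-j}$-dense subset of the sphere
$S_j=\partial B(0,2^{-j})$, and let
$G=B(0,1)\setminus(\{0\}\cup\bigcup_jF_j)$. If $j$ is large, a curve from a point
of $B(0,2^{-j-1})$ to a fixed $x_0\in G$ must meet $S_j$. It does so at arc length
at least $2^{-j-1}$, at a point where $d\le4^{-j}$. So $G$ is not a John domain.

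Let $A_j=\{2^{-j-1}<|x|<2^{-j}\}$ for $j\ge0$, and
$U_j=\{2^{-j-1}<|x|<2^{-j+1}\}$ for $j\ge1$. Let $e_j^p$ be the integral
\eqref{e.seminorm} with $x$ restricted to $G\cap U_j$, and put $e_0=e_1$. Then
$\sum_je_j^p\le3[u]_{\delta,p,\tau}^p$, and we may assume that this is finite.
The annuli $A_j\subset G$ are John domains with a common constant, so
\eqref{e.improved} on $A_j$ gives $\|u-u_{A_j}\|_{L^q(A_j)}\le Ce_j$.

Let $\tilde u$ be given by Lemma~\ref{l.smooth} with $r=1$, and let
$h=d^{-\delta}D_{\tau,1}u$. By Jensen's inequality, $\|h\|_{L^p(U_j)}\le Ce_j$.
On $A_i$ we have $\dist(x,\partial A_i)\le d(x)\le|x|$. Moreover, $\delta p>1$
means that $(1-\delta)p'<1$, where $p'=p/(p-1)$. H\"older's inequality now gives
\[
\fint_{U_j}\big(|u-\tilde u|+2^{-j}|\nabla\tilde u|\big)\,dx
\le C\,2^{-j}\fint_{U_j}d^{\delta-1}h\,dx\le C\,2^{jn/q}e_j\,.
\]
The finite set $F_j$ is removable, so $\tilde u\in W^{1,1}(U_j)$. By the
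Poincar\'e inequality on $U_j$, we obtain $|u_{A_j}-u_{A_{j-1}}|\le C2^{jn/q}e_j$.
Therefore
\[
\|u-u_{A_0}\|_{L^q(A_j)}\le C\sum_{i=0}^j2^{-(j-i)n/q}e_i\,.
\]
Young's inequality for sequences and $q\ge p$ show that
$\|u-u_{A_0}\|_{L^q(G)}\le C[u]_{\delta,p,\tau}$, and \eqref{e.improved} follows.
\end{proof}

\section{From quantiles to majorants}\label{s.construction}

No domain is involved in this section. We fix an integer $K\ge1$, a number
$0<\eta<1$, and an integrable function $f:\R^n\to[0,\infty)$ with
$|\{f>0\}|<\infty$. The letters $I$ and $J$ denote dyadic cubes. Define the
quantile
\[
m(I)=\min\{t\ge0:\ |I\cap\{f>t\}|\le\eta|I|\}\,.
\]
Thus, for $t\ge0$,
\begin{equation}\label{e.quantile}
m(I)>t\quad\text{if and only if}\quad|I\cap\{f>t\}|>\eta|I|\,.
\end{equation}
In particular, for each $k\in\Z$ only finitely many cubes with $\ell(I)\ge2^k$
have $m(I)>0$. We write $I\prec J$ if $\ell(I)<\ell(J)$ and
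$KI\cap KJ\ne\emptyset$, and we set
\[
a(I)=\max_{J:\,I\prec J}m(J)\,,\qquad\varphi(I)=(m(I)-a(I))_+\,.
\]
So $\varphi(I)$ is the amount by which the quantile of $I$ exceeds the quantiles
of all larger cubes nearby.

\begin{thm}\label{t.construction}
Let $\Lambda=(9K)^n/\eta$. There are compactly supported Lipschitz functions
$v_k$, $k\in\Z$, with $0\le v_{k+1}\le v_k$, such that the following statements
hold for $v=\sup_kv_k$.
\begin{itemize}
\item[(A)] We have $f\le v$ at every Lebesgue point of $f$, and
$|\{v>t\}|\le\Lambda|\{f>t\}|$ for every $t\ge0$.
\item[(B)] For every $k$, almost everywhere,
\[
|\nabla v_k|\le\max_{\ell(I)\ge2^k}\frac{\varphi(I)}{\ell(I)}\,\chi_{9KI}
\qquad\text{and}\qquad
v_k-v_{k+1}\le\max_{\ell(I)=2^k}\varphi(I)\,\chi_{9KI}\,.
\]
\item[(C)] For every $k$ and every $1\le p<\infty$,
\[
\int_{\R^n}(v-v_k)^p\,dx\le\Lambda\sum_{\ell(J)=2^k}\int_J(f-a(J))_+^p\,dx\,.
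\]
\end{itemize}
\end{thm}

\begin{proof}
If $I\prec J$, then the centers of $I$ and $J$ are at most $3K\ell(J)/4$ apart in
the maximum norm, and $9K\ell(I)/2\le9K\ell(J)/4$. Hence
\begin{equation}\label{e.nested}
9KI\subset6KJ\qquad\text{if }I\prec J\,.
\end{equation}
For a measurable set $E$ of finite measure, let $E^*$ be the union of the cubes
$9KI$ for which $|E\cap I|>\eta|I|$. It is enough to use the maximal cubes $I$
with this property, and these are disjoint. Therefore
\begin{equation}\label{e.star}
|E^*|\le\Lambda|E|\,.
\end{equation}

Let $\psi_I(x)=(1-\dist(x,6KI)/\ell(I))_+$. This function equals one on $6KI$,
vanishes outside the interior of $9KI$, and is $\ell(I)^{-1}$-Lipschitz. Define
\[
\beta_I=\big(a(I)+\varphi(I)\psi_I\big)\chi_{9KI}\,,\qquad
v_k=\max_{\ell(I)\ge2^k}\beta_I\,.
\]
Only finitely many functions in this maximum are nonzero. For every $J$ we have
$\beta_J\ge m(J)$ on $6KJ$. By \eqref{e.nested} and the definition of $a(I)$, it
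follows that
\begin{equation}\label{e.floor}
v_{k+1}\ge a(I)\ \text{ on }9KI\qquad\text{if }\ell(I)=2^k\,.
\end{equation}

We begin with the Lipschitz property and (B). The second inequality in (B)
follows from \eqref{e.floor}. For the rest we use downward induction on $k$,
noting that $v_k=0$ for large $k$. Suppose that $v_{k+1}$ is Lipschitz and let
$\ell(I)=2^k$. The function $\max\{v_{k+1},\beta_I\}$ is Lipschitz on $9KI$. By
\eqref{e.floor}, it agrees with $v_{k+1}$ outside the interior of $9KI$. Hence it
is Lipschitz on $\R^n$, and at almost every point its gradient is either
$\nabla v_{k+1}$ or $\varphi(I)\nabla\psi_I$. Since $v_k$ is the maximum of
finitely many such functions, the induction is complete.

Next we prove (A). Let $x$ be a Lebesgue point of $f$ and let $0\le t<f(x)$. By
\eqref{e.quantile}, every sufficiently small cube $I\ni x$ has $m(I)>t$, and so
$v(x)>t$. Thus $f(x)\le v(x)$. Now let $x$ be any point with $v(x)>t\ge0$. Then
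$x\in9KI$ for a cube $I$ with $\max\{a(I),m(I)\}>t$. In view of \eqref{e.nested},
we have $x\in9KJ$ for a cube $J$ with $m(J)>t$. Hence
$\{v>t\}\subset\{f>t\}^*$, and \eqref{e.star} applies.

To prove (C), let $g=\sum_{\ell(J)=2^k}(f-a(J))_+\chi_J$. Suppose that $t>0$ and
$v(x)>v_k(x)+t$. The cubes $I$ with $\beta_I(x)>v_k(x)+t$ have side length less
than $2^k$; choose one of the largest side length $2^j$. Then $x\in9KI$ and, by
\eqref{e.floor},
\[
a(I)\le v_{j+1}(x)\le v_k(x)+t<\beta_I(x)\,.
\]
Thus $\varphi(I)>0$, and $m(I)\ge\beta_I(x)>v_k(x)+t$. Let $J\supset I$ be the
cube with $\ell(J)=2^k$. Since $x\in9KJ$, we have $v_k(x)\ge a(J)$. Consequently
$m(I)>a(J)+t$, which means that $|I\cap\{g>t\}|>\eta|I|$. We have shown that
$\{v-v_k>t\}\subset\{g>t\}^*$. Now (C) follows from \eqref{e.star} by integration
in $t$.
\end{proof}

The numbers $\varphi(I)$ will be estimated by means of the truncations
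\[
f_I=\min\{(f-a(I))_+\,,\ \varphi(I)\}\,.
\]

\begin{lem}\label{l.truncation}
For every dyadic cube $I$,
\begin{equation}\label{e.small}
|KI\cap\{f>a(I)\}|\le(K+4)^n\eta|I|
\qquad\text{and}\qquad
\eta|I|\varphi(I)^p\le\int_If_I^p\,dx\,.
\end{equation}
Moreover, for all $x,y\in\R^n$,
\begin{equation}\label{e.overlap}
\sum_{I:\,x\in KI}|f_I(x)-f_I(y)|\le(K+1)^n|f(x)-f(y)|\,,
\end{equation}
where the sum is over dyadic cubes of all sizes.
\end{lem}

\begin{proof}
The cubes $J$ with $\ell(J)=2\ell(I)$ that meet $KI$ cover $KI$ and lie in
$(K+4)I$. They satisfy $I\prec J$, hence $m(J)\le a(I)$, and hence
$|J\cap\{f>a(I)\}|\le\eta|J|$. This gives the first inequality in
\eqref{e.small}. If $\varphi(I)>0$, then $f_I=\varphi(I)$ on $\{f\ge m(I)\}$.
Letting $t$ increase to $m(I)$ in \eqref{e.quantile}, we get
$|I\cap\{f\ge m(I)\}|\ge\eta|I|$. This gives the second inequality.

Let $T_I=\{t:a(I)<t<m(I)\}$. Then $|f_I(x)-f_I(y)|$ is the length of the part of
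$T_I$ that lies between $f(x)$ and $f(y)$. If $x\in KI\cap KJ$ and
$\ell(I)<\ell(J)$, then $a(I)\ge m(J)$, so $T_I\cap T_J=\emptyset$. Thus, for
given $x$ and $t$, all cubes with $x\in KI$ and $t\in T_I$ have the same size, and
there are at most $(K+1)^n$ of them. Integration in $t$ proves
\eqref{e.overlap}.
\end{proof}

\begin{rem}\label{r.signs}
Let $b$ be a median of $u\in L^1(G)$. Apply Theorem~\ref{t.construction} to
$f=(u-b)_+$ and to $f=(b-u)_+$, both extended by zero. The maximum of the two
resulting functions is a $\Lambda$-majorant of $u-b$. Its differences are bounded
by the sum of the differences of the two functions, so it will suffice to
estimate each of them. In both cases $|\{f>0\}|\le|G|/2$, and
$|f(x)-f(y)|\le|u(x)-u(y)|$ for $x,y\in G$.
\end{rem}

\section{Majorants on John domains}\label{s.john}

The following theorem is our main result for John domains.

\begin{thm}\label{t.john}
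Suppose that $G$ is a $c$-John domain, $u\in L^1(G)$, and $b$ is a median of $u$.
Then $u-b$ has a $C(n,c)$-majorant $v$ such that
\begin{equation}\label{e.modulus}
\omega_p(v,r)\le\frac{C(n,p,c)}{\tau}\,\|D_{\tau,r}u\|_{L^p(G)}
\end{equation}
for all $r>0$, $0<\tau\le1$ and $1\le p<\infty$. Moreover, for all these $\tau$
and $p$ and all $0<\delta<1$,
\begin{equation}\label{e.gagliardo}
[v]_{\delta,p}^p\le\frac{C(n,p,c)}{\delta\,\tau^{(1-\delta)p}}\,[u]_{\delta,p,\tau}^p\,.
\end{equation}
\end{thm}

The John condition enters only through a local Poincar\'e inequality. Its proof
uses a standard representation along John curves and the duality argument of
Drelichman and Dur\'an \cite{DD1}.

\begin{lem}\label{l.local}
Let $G$ be a $c$-John domain and let $I$ be a cube of side length $\ell$. Suppose
that $w\in L^1(G)$ satisfies
\[
|\{w\ne0\}|\le\tfrac12|G|\qquad\text{and}\qquad
|5I\cap\{w\ne0\}|\le\tfrac12|B(0,\ell/(2c))|\,.
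\]
Then, for $0<r\le\ell$ and $0<\tau\le1$,
\[
\|w\|_{L^p(G\cap I)}\le C(n,p,c)\,\frac{\ell}{\tau r}\,\|D_{\tau,r}w\|_{L^p(G\cap5I)}\,.
\]
\end{lem}

\begin{proof}
We may assume that $G\cap I\ne\emptyset$. Let $\tilde w$ be as in
Lemma~\ref{l.smooth}, and write
\[
\sigma=\min\{\ell,d\}\,,\qquad
h=\big(|w-\tilde w|+\sigma|\nabla\tilde w|\big)\chi_{G\cap5I}\,.
\]
Since $\sigma\le(\ell/r)\min\{r,d\}$, we have
$h\le C(n)\,\ell(\tau r)^{-1}D_{\tau,r}w$ almost everywhere in $G$. It therefore
suffices to prove that $\|w\|_{L^p(G\cap I)}\le C\|h\|_p$.

Let $R=c\,d(x_0)$ and $T=\min\{\ell,R\}$. The curves in Definition~\ref{d.john}
have length at most $R$. In particular $\diam(G)\le2R$, so $G\subset5I$ if
$\ell>R$. We set $H=G\cap I$ if $\ell\le R$, and $H=G$ if $\ell>R$.

Fix $x\in H$, and extend its John curve to $[0,R]$ by the constant value $x_0$.
The resulting curve $\gamma$ is $1$-Lipschitz, and $d(\gamma(t))\ge t/c$ on
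$[0,R]$. Let $B_t=B(\gamma(t),t/(2c))$ for $0<t\le T$. Every $y\in B_t$ satisfies
\begin{equation}\label{e.cone}
y\in G\cap5I\qquad\text{and}\qquad|x-y|\le2t\le4c\,\sigma(y)\,.
\end{equation}
The function $F(t)=\fint_{B(0,1)}\tilde w(\gamma(t)+tz/(2c))\,dz$ is Lipschitz on
$[0,T]$. It satisfies $F(0)=\tilde w(x)$, $F(T)=\tilde w_{B_T}$, and
$|F'(t)|\le2\fint_{B_t}|\nabla\tilde w|$ for almost every $t$. By \eqref{e.cone}
and Fubini's theorem,
\begin{equation}\label{e.repr}
|\tilde w(x)-\tilde w_{B_T}|\le C\,P(x)\,,\quad
P(x)=\int_{\{y\in G:\,|x-y|\le4c\sigma(y)\}}\frac{h(y)\,dy}{\sigma(y)|x-y|^{n-1}}\,.
\end{equation}
Let $\mathcal M$ be the Hardy--Littlewood maximal operator. For $g\ge0$ we have
\[
\int_{B(y,s)}\frac{g(x)}{|x-y|^{n-1}}\,dx\le C(n)\,s\,\mathcal Mg(y)\,,
\]
and therefore $\int Pg\le C\int h\,\mathcal Mg$. Since $\mathcal M$ is bounded on
$L^{p'}$ for $1<p'\le\infty$, we conclude that $\|P\|_p\le C\|h\|_p$.

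Suppose first that $\ell\le R$. Then $B_T\subset5I$ has radius $\ell/(2c)$, so $w$
vanishes on at least half of $B_T$. By the Poincar\'e inequality on $B_T$ and
\eqref{e.cone},
\[
|\tilde w_{B_T}|\le2\fint_{B_T}|w-\tilde w_{B_T}|\,dy
\le C\fint_{B_T}h\,dy\le C|I|^{-1/p}\|h\|_p\,.
\]
Thus $|w|\le h+CP+C|I|^{-1/p}\|h\|_p$ almost everywhere in $G\cap I$, and the
claim follows.

If $\ell>R$, then $B_T=B(x_0,d(x_0)/2)$ does not depend on $x\in G$. With
$\alpha=\tilde w_{B_T}$, inequality \eqref{e.repr} gives
$\|w-\alpha\|_{L^p(G)}\le C\|h\|_p$. As $w$ vanishes on at least half of $G$, we
also have $|\alpha|^p|G|\le2\|w-\alpha\|_{L^p(G)}^p$. The claim follows again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.john}]
We use \S\ref{s.construction} with
\[
K=5\qquad\text{and}\qquad\eta=\tfrac12\,9^{-n}\,|B(0,1/(2c))|\,.
\]
Let $f$ be either of the functions in Remark~\ref{r.signs}, and let $v_k$ and $v$
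be given by Theorem~\ref{t.construction}. They do not depend on $p$, $\tau$ or
$r$. By \eqref{e.small}, both $(f-a(I))_+$ and $f_I$ satisfy the assumptions of
Lemma~\ref{l.local} for the cube $I$.

Fix $p,\tau,r$, write $D=D_{\tau,r}$, and choose $k$ so that $r\le2^k<2r$. Observe
that $D((f-a(J))_+)\le Du$. By Theorem~\ref{t.construction}(C) and
Lemma~\ref{l.local},
\[
\|v-v_k\|_p^p\le\frac C{\tau^p}\sum_{\ell(J)=2^k}\int_{G\cap5J}(Du)^p\,dx
\le\frac C{\tau^p}\int_G(Du)^p\,dx\,.
\]
Averaging \eqref{e.overlap} in $y$, we get $\sum_I\chi_{5I}\,Df_I\le6^nDu$ in $G$.
Hence, by Theorem~\ref{t.construction}(B), inequality \eqref{e.small} and
Lemma~\ref{l.local},
\begin{align*}
\|\nabla v_k\|_p^p
&\le C\sum_{\ell(I)\ge2^k}\frac{\varphi(I)^p|I|}{\ell(I)^p}
\le C\sum_{\ell(I)\ge2^k}\frac1{\ell(I)^p}\int_{G\cap I}f_I^p\,dx\\
&\le\frac C{(\tau r)^p}\int_G\sum_I\chi_{5I}\,(Df_I)^p\,dx
\le\frac C{(\tau r)^p}\int_G(Du)^p\,dx\,.
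\end{align*}
Since
\begin{equation}\label{e.split}
\omega_p(v,r)\le2\|v-v_k\|_p+r\|\nabla v_k\|_p\,,
\end{equation}
these two estimates and Remark~\ref{r.signs} prove \eqref{e.modulus}. Inequality
\eqref{e.gagliardo} follows from \eqref{e.modulus}, \eqref{e.polar} and
\eqref{e.scales}.
\end{proof}

We can now strengthen each side of inequality \eqref{e.improved}.

\begin{cor}\label{c.john}
Let $G$ be a $c$-John domain, $0<\delta<1$, $1\le p<n/\delta$ and $0<\tau\le1$.
Then \eqref{e.capintro} holds for every $u\in L^1(G)$ with median $b$, and
\begin{equation}\label{e.besov}
\int_G|u-u_G|^q\,dx\le C(n,\delta,p,c,\tau)
\int_0^\infty\Big(r^{-\delta}\|D_{\tau,r}u\|_{L^p(G)}\Big)^q\,\frac{dr}r\,.
\end{equation}
\end{cor}

\begin{proof}
Let $v$ be as in Theorem~\ref{t.john}. Lemma~\ref{l.cap} and \eqref{e.gagliardo}
give \eqref{e.capintro}. If the right hand side of \eqref{e.besov} is finite, then
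$v\in L^p(\R^n)$ by \eqref{e.modulus} and \eqref{e.support}. Since
$\|u-u_G\|_{L^q(G)}\le2\|u-b\|_{L^q(G)}\le2\|v\|_q$, it remains to combine
Theorem~\ref{t.embedding} with \eqref{e.modulus}.
\end{proof}

\begin{rem}
The right hand side of \eqref{e.besov} is at most $C[u]_{\delta,p,\tau}^q$.
Indeed, $D_{\tau,r}u\le2^nD_{\tau,s}u$ for $r\le s\le2r$, so \eqref{e.scales}
gives $r^{-\delta}\|D_{\tau,r}u\|_{L^p(G)}\le C[u]_{\delta,p,\tau}$ for all $r$.
As $q>p$, a second application of \eqref{e.scales} proves the claim. Thus
\eqref{e.besov} replaces the $\ell^p$-sum over scales in \eqref{e.improved} by an
$\ell^q$-sum.
\end{rem}

\section{Equivalent conditions for the improved inequality}\label{s.general}

When the exponents are fixed, inequality \eqref{e.improved} itself can take the
place of Lemma~\ref{l.local}. The conditions in the next theorem are analytic; we
do not give a geometric description of the domains that satisfy them.

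\begin{thm}\label{t.general}
Let $G$ be a domain of finite measure, and let $0<\delta<1$, $1\le p<\infty$ and
$0<\tau\le\infty$. The following conditions are equivalent.
\begin{itemize}
\item[(A)] There is $C_1>0$ such that every $u\in L^\infty(G)$ with
$|\{u\ne0\}|\le|G|/2$ satisfies
\[
\int_G|u|^p\,dx\le C_1\,|\{u\ne0\}|^{\delta p/n}\,[u]_{\delta,p,\tau}^p\,.
\]
\item[(B)] There is $C_2>0$ such that, for every $u\in L^1(G)$ with median $b$,
the function $u-b$ has a $C_2$-majorant $v$ with
$[v]_{\delta,p}^p\le C_2[u]_{\delta,p,\tau}^p$.
\end{itemize}
If $\delta p<n$, they are also equivalent to each of the following.
\begin{itemize}
\item[(C)] There is $C_3>0$ such that, for every $u\in L^1(G)$ with median $b$,
\[
\int_0^\infty\capa_{\delta,p}(\{|u-b|>t\})\,t^{p-1}\,dt\le C_3\,[u]_{\delta,p,\tau}^p\,.
\]
\item[(D)] Inequality \eqref{e.improved} holds with a constant $C_4>0$ for every
$u\in L^1(G)$.
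\end{itemize}
Each of the constants can be bounded in terms of any other one and $n,\delta,p$.
\end{thm}

\begin{rem}
Condition (A) is an inequality of Faber--Krahn type, and the equivalence of such
inequalities with Sobolev inequalities is well known \cite{BCLS}. The point of the
theorem is that they imply (B) and (C). The absorption step in the proof is of
De Giorgi type; a similar step occurs in the potential estimates of Kilpel\"ainen
and Mal\'y \cite{KM}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{t.general}]
Assume (A). We use \S\ref{s.construction} with $K=3$ and with a number $\eta$ to
be chosen below. Let $f$ be either of the functions in Remark~\ref{r.signs}. For a
dyadic cube $I$, write
\[
E(I)=\int_{G\cap3I}\int_{G\cap B(x,\tau d(x))}
\frac{|f_I(x)-f_I(y)|^p}{|x-y|^{n+\delta p}}\,dy\,dx\,.
\]
Since $p\ge1$, inequality \eqref{e.overlap} gives
\begin{equation}\label{e.energysum}
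\sum_IE(I)\le4^{np}\,[u]_{\delta,p,\tau}^p\,.
\end{equation}

Fix $I$, and let $\ell=\ell(I)$ and $\zeta(x)=(1-\dist(x,I)/\ell)_+$. The function
$w=\zeta f_I$ is bounded and vanishes outside $3I\cap\{f>a(I)\}$. By
\eqref{e.small}, this set has measure at most $\min\{|G|/2,7^n\eta|I|\}$. Given
$x$ and $y$, let $z$ be the one of them at which $\zeta$ is larger. Then
\[
|w(x)-w(y)|\le\min\{\zeta(x),\zeta(y)\}\,|f_I(x)-f_I(y)|+f_I(z)\,|\zeta(x)-\zeta(y)|\,.
\]
The first term vanishes unless $x\in3I$. The second vanishes unless $z\in3I$, and
$|\zeta(x)-\zeta(y)|\le\min\{1,|x-y|/\ell\}$. Hence
\[
[w]_{\delta,p,\tau}^p\le2^pE(I)+C\ell^{-\delta p}\int_{3I}f_I^p\,dx
\le2^pE(I)+C\eta\,\varphi(I)^p\ell^{n-\delta p}\,,
\]
with $C=C(n,\delta,p)$. On the other hand, by \eqref{e.small} and (A),
\[
\eta\,\ell^n\varphi(I)^p\le\int_Gw^p\,dx
\le C_1(7^n\eta)^{\delta p/n}\,\ell^{\delta p}\,[w]_{\delta,p,\tau}^p\,.
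\]
Combining the two estimates, we find $C_0=C_0(n,\delta,p)$ such that
\[
\varphi(I)^p\ell^{n-\delta p}\le C_0C_1\eta^{\delta p/n}
\big(\eta^{-1}E(I)+\varphi(I)^p\ell^{n-\delta p}\big)\,.
\]
We choose $\eta\in(0,1)$ so that $C_0C_1\eta^{\delta p/n}\le1/2$. Since
$\varphi(I)$ is finite, the last term can be absorbed, and we obtain
$\varphi(I)^p\ell^{n-\delta p}\le\eta^{-1}E(I)$. By \eqref{e.energysum},
\begin{equation}\label{e.coefficients}
\sum_{j\in\Z}s_j^p\le4^{np}\eta^{-1}[u]_{\delta,p,\tau}^p\,,
\qquad\text{where}\quad s_j^p=2^{j(n-\delta p)}\sum_{\ell(I)=2^j}\varphi(I)^p\,.
\end{equation}

Let $v_k$ and $v$ be given by Theorem~\ref{t.construction}. Part (B) of that
theorem shows that
\[
\|v-v_k\|_p\le\sum_{j<k}\|v_j-v_{j+1}\|_p\le C\sum_{j<k}2^{j\delta}s_j\,,\qquad
\|\nabla v_k\|_p\le C\sum_{j\ge k}2^{-j(1-\delta)}s_j\,.
\]
By \eqref{e.split} with $r=2^k$,
\[
2^{-k\delta}\omega_p(v,2^k)\le C\sum_{j<k}2^{-(k-j)\delta}s_j
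+C\sum_{j\ge k}2^{-(j-k)(1-\delta)}s_j\,.
\]
Now \eqref{e.polar} and Young's inequality for sequences give
$[v]_{\delta,p}^p\le C\sum_js_j^p$. Together with \eqref{e.coefficients} and
Remark~\ref{r.signs}, this proves (B).

Conversely, assume (B), and let $u\ne0$ be as in (A). Then $0$ is a median of $u$.
We obtain (A) by applying \eqref{e.support} to the majorant, with
$|B(0,r)|=2C_2|\{u\ne0\}|$.

Suppose now that $\delta p<n$. Lemma~\ref{l.cap} shows that (B) implies (C). By
Theorem~\ref{t.embedding}, we have $|E|^{p/q}\le C\capa_{\delta,p}(E)$ for
measurable sets $E$. Hence (C) gives
\begin{equation}\label{e.levels}
\|u-b\|_{L^q(G)}^p\le\sum_{k\in\Z}2^{(k+1)p}\,|\{|u-b|>2^k\}|^{p/q}
\le CC_3\,[u]_{\delta,p,\tau}^p\,,
\end{equation}
and (D) follows. Finally, if $u$ vanishes on at least half of $G$, then
$\|u\|_{L^q(G)}\le3\|u-u_G\|_{L^q(G)}$. Thus (D) implies (A) by H\"older's
inequality.
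\end{proof}

As a consequence, inequality \eqref{e.improved} for the Lebesgue measure settles
the corresponding question for every other finite measure.

\begin{cor}\label{c.trace}
Suppose that $\delta p<n$ and that \eqref{e.improved} holds for all
$u\in L^1(G)$. Let $\mu$ be a finite Borel measure on $G$ and let
$p\le s<\infty$. Then an inequality
\[
\|u-b\|_{L^s(\mu)}\le C\,[u]_{\delta,p,\tau}
\]
holds for all continuous $u\in L^1(G)$ with median $b$ if and only if there is
$C'>0$ such that $\mu(E)^{p/s}\le C'\capa_{\delta,p}(E)$ for all compact sets
$E\subset G$.
\end{cor}

\begin{proof}
The condition on $\mu$ extends to open sets by inner regularity. Its sufficiency
then follows from Theorem~\ref{t.general}(C), as in \eqref{e.levels}.

Conversely, let $g$ be admissible for a compact set $E\subset G$. Mollification
does not increase $[g]_{\delta,p}$, so we may assume that $g$ is continuous and
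$g\ge1$ on $E$. Let $b$ be a median of $g|_G$. Since $|g|\ge|b|$ on at least half
of $G$, Theorem~\ref{t.embedding} gives $|b|\le C|G|^{-1/q}[g]_{\delta,p}$.
Therefore
\[
\mu(E)^{1/s}\le\|g-b\|_{L^s(\mu)}+|b|\,\mu(G)^{1/s}\le C\,[g]_{\delta,p}\,.\qedhere
\]
\end{proof}

\section{Necessity of the John condition}\label{s.necessary}

By Proposition~\ref{p.nonjohn} and Theorem~\ref{t.general}, majorants for a fixed
$\delta$ may exist on a domain that is not John. The conclusions of
Theorem~\ref{t.john}, however, characterize John domains.

\begin{thm}\label{t.necessary}
Let $G$ be a domain of finite measure, $1\le p<\infty$ and $0<\tau\le1$. The
following conditions are equivalent.
\begin{itemize}
\item[(A)] $G$ is a John domain.
\item[(B)] There is $C_1>0$ such that, for every $u\in L^\infty(G)$ with median
$b$, the function $u-b$ has a $C_1$-majorant $v$ with
$\omega_p(v,r)\le C_1\|D_{\tau,r}u\|_{L^p(G)}$ for all $r>0$.
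\item[(C)] There is $C_2>0$ such that, for every $0<\delta<1$ and every
$u\in L^\infty(G)$ with median $b$, the function $u-b$ has a $C_2$-majorant $v$
with $\delta\,[v]_{\delta,p}^p\le C_2[u]_{\delta,p,\tau}^p$.
\end{itemize}
\end{thm}

The proof passes through a nonlocal form of the Poincar\'e inequality with weight
$d^p$. Under the separation property, Jiang, Kauranen and Koskela \cite{JKK}
showed that this weighted inequality implies the John condition. We avoid the
separation property by using a test function built from the quasihyperbolic
metric $k_G(x,y)=\inf_\gamma\int_\gamma d^{-1}\,ds$, where $\gamma$ joins $x$ to
$y$ in $G$.

We need two elementary facts. On a curve of quasihyperbolic length at most $L$
that starts at $z$, we have $e^{-L}d(z)\le d\le e^Ld(z)$; hence its Euclidean
length is at most $Le^Ld(z)$. Also, integration along a segment gives
\begin{equation}\label{e.qh}
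k_G(x,y)\le-\log\Big(1-\frac{|x-y|}{d(x)}\Big)\,,\qquad y\in B(x,d(x))\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t.necessary}]
Theorem~\ref{t.john} shows that (A) implies (B). By \eqref{e.polar} and
\eqref{e.scales}, (B) implies (C). We assume (C) and prove (A).

Let $u$ be a Lipschitz function with compact support in $G$ and with
$|\{u\ne0\}|\le|G|/2$. Let $v$ be given by (C) with $b=0$, and choose $R$ so that
$|B(0,R)|=2C_2|G|$. By \eqref{e.support}, we have
$\Omega_v(r)\ge\frac12\|u\|_p^p$ for $r\ge R$. So \eqref{e.polar} gives
\[
\|u\|_p^p\le C(n,p)R^{\delta p}\,\delta\,[v]_{\delta,p}^p
\le C(n,p)\,C_2R^{\delta p}\,[u]_{\delta,p,1}^p\,.
\]
Let $\delta\to0$. By dominated convergence,
\begin{equation}\label{e.zero}
\int_G|u|^p\,dx\le C(n,p)\,C_2\int_G\int_{B(x,d(x))}
\frac{|u(x)-u(y)|^p}{|x-y|^n}\,dy\,dx\,.
\end{equation}

We claim that there are $L\ge2$ and $s_0>0$ with the following property: for every
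$z\in G$ with $d(z)<s_0$ there is $z'\in G$ such that
\begin{equation}\label{e.step}
k_G(z,z')<6L\qquad\text{and}\qquad d(z')\ge2d(z)\,.
\end{equation}
The numbers $N\ge2$ and $L\ge2$ will be fixed below, depending only on $n$, $p$
and $C_2$. We choose $s_0$ so that $|B(0,Le^Ls_0)|=|G|/2$. Suppose that the claim
fails at a point $z$, and write $s=d(z)<s_0$. Define
\[
u=\zeta\Phi\,,\qquad\zeta(x)=\Big(1-\frac{k_G(x,z)}L\Big)_+\,,\qquad
\Phi(x)=\exp\Big(-\frac{|x-z|}{Ns}\Big)\,.
\]
If $u(x)\ne0$, then $|x-z|\le Le^Ls$ and $d(x)\ge e^{-L}s$. Thus \eqref{e.zero}
applies to $u$.

We first show that $u=0$ on $B(x,d(x))$ whenever $d(x)\ge2s$. Suppose instead that
$u(y)\ne0$ for some $y$ in this ball. Let $y_t$ be the point at distance $t$ from
$y$ on the segment from $y$ to $x$. Then $d(y_t)\ge d(x)-|x-y_t|\ge t$ and
$d(y_t)\ge d(y)-t$, so that $d(y_t)\ge(t+d(y))/3$. For $t=\min\{2s,|x-y|\}$ we get
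$d(y_t)\ge2s$ and
\[
k_G(z,y_t)<L+3\log\Big(1+\frac{2s}{d(y)}\Big)\le L+3\log(1+2e^L)\le6L\,.
\]
Then $z'=y_t$ satisfies \eqref{e.step}, contrary to the choice of $z$.

Now let $d(x)<2s$ and $y\in B(x,d(x))$. Since $|x-y|\le Ns$, we have
$\Phi(y)\le3\Phi(x)$, and
\begin{align*}
|u(x)-u(y)|&\le\zeta(x)|\Phi(x)-\Phi(y)|+\Phi(y)|\zeta(x)-\zeta(y)|\\
&\le3u(x)\frac{|x-y|}{Ns}+3\Phi(x)\frac{k_G(x,y)}L\,.
\end{align*}
The function $|\log(1-|h|)|^p|h|^{-n}$ is integrable over the unit ball, and
$\int_{\R^n}\Phi^p\le C(n)(Ns)^n$. Hence \eqref{e.qh} and \eqref{e.zero} give
\[
\int_Gu^p\,dx\le CN^{-p}\int_Gu^p\,dx+CL^{-p}(Ns)^n\,,\qquad C=C(n,p,C_2)\,.
\]
We fix $N$ so that $CN^{-p}\le1/2$. By \eqref{e.qh}, we have $u\ge1/4$ on
$B(z,s/2)$. Therefore $4^{-p}|B(0,1/2)|\le2CN^nL^{-p}$. This is false if $L$ is
fixed large enough, and the claim is proved.

It remains to construct John curves. Fix $x_0\in G$. Since $|G|<\infty$, the set
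$G_0=\{x\in G:d(x)\ge s_0\}$ is compact. So there is $L'\ge6L$ such that
$k_G(\cdot,x_0)<L'$ on $G_0$. Given $x\in G$, repeated use of \eqref{e.step}
produces points $x=z_0,z_1,\dots,z_\nu$ with $z_\nu\in G_0$ and
$d(z_{j+1})\ge2d(z_j)$ for $j<\nu$. Put $z_{\nu+1}=x_0$, and join each $z_j$ to
$z_{j+1}$ by a curve of quasihyperbolic length less than $L'$. Let $\gamma$ be the
concatenation of these curves, parametrized by arc length. On the piece that
starts at $z_j$,
\[
t\le L'e^{L'}\sum_{i=0}^jd(z_i)\le2L'e^{L'}d(z_j)\le2L'e^{2L'}d(\gamma(t))\,.
\]
This is the John condition with $c=2L'e^{2L'}$. It also shows that
$|x-x_0|\le c\,d(x_0)$, so $G$ is bounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} D.~R. Adams and L.~I. Hedberg,
\emph{Function Spaces and Potential Theory}, Springer, Berlin, 1996.

\bibitem{BCLS} D.~Bakry, T.~Coulhon, M.~Ledoux and L.~Saloff-Coste,
Sobolev inequalities in disguise,
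\emph{Indiana Univ. Math. J.} 44 (1995), 1033--1074.

\bibitem{B} B.~Bojarski, Remarks on Sobolev imbedding inequalities,
in \emph{Complex Analysis, Joensuu 1987}, Lecture Notes in Math. 1351,
Springer, 1988, 52--68.

\bibitem{BK} S.~Buckley and P.~Koskela, Sobolev--Poincar\'e implies John,
\emph{Math. Res. Lett.} 2 (1995), 577--593.

\bibitem{CDM} M.~E. Cejas, I.~Drelichman and J.~C. Mart\'inez-Perales,
Improved fractional Poincar\'e type inequalities on John domains,
arXiv:1902.10578.

\bibitem{DD1} I.~Drelichman and R.~G. Dur\'an,
Improved Poincar\'e inequalities with weights,
\emph{J. Math. Anal. Appl.} 347 (2008), 286--293.

\bibitem{DD2} I.~Drelichman and R.~G. Dur\'an,
Improved Poincar\'e inequalities in fractional Sobolev spaces,
\emph{Ann. Acad. Sci. Fenn. Math.} 43 (2018), 885--903.

\bibitem{DIV} B.~Dyda, L.~Ihnatsyeva and A.~V. V\"ah\"akangas,
On improved fractional Sobolev--Poincar\'e inequalities, arXiv:1312.5118.

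\bibitem{Guo} C.-Y. Guo,
Fractional Sobolev--Poincar\'e inequalities in irregular domains,
arXiv:1402.4344.

\bibitem{Gus} W.~Gustin, Boxing inequalities,
\emph{J. Math. Mech.} 9 (1960), 229--239.

\bibitem{HLLW} M.~Huang, P.~Lahti, J.~Li and Z.~Wang,
Boxing inequalities for relative fractional perimeter and fractional
Poincar\'e-type inequalities on John domains with the BBM factor,
arXiv:2604.21506.

\bibitem{HV} R.~Hurri-Syrj\"anen and A.~V. V\"ah\"akangas,
On fractional Poincar\'e inequalities,
\emph{J. Anal. Math.} 120 (2013), 85--104.

\bibitem{JKK} R.~Jiang, A.~Kauranen and P.~Koskela,
Solvability of the divergence equation implies John via Poincar\'e inequality,
\emph{Nonlinear Anal.} 101 (2014), 80--88.

\bibitem{KM} T.~Kilpel\"ainen and J.~Mal\'y,
The Wiener test and potential estimates for quasilinear elliptic equations,
\emph{Acta Math.} 172 (1994), 137--161.

\bibitem{LW} E.~Lorist and C.~Wagenaar,
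The two-weight fractional Poincar\'e--Sobolev sandwich, arXiv:2604.08416.

\bibitem{Mar} O.~Martio, John domains, bi-Lipschitz balls and Poincar\'e inequality,
\emph{Rev. Roumaine Math. Pures Appl.} 33 (1988), 107--112.

\bibitem{M} V.~Maz'ya,
\emph{Sobolev Spaces with Applications to Elliptic Partial Differential Equations},
2nd ed., Springer, Heidelberg, 2011.

\bibitem{P} J.~Peetre, Espaces d'interpolation et th\'eor\`eme de Soboleff,
\emph{Ann. Inst. Fourier (Grenoble)} 16 (1966), 279--317.

\bibitem{PS} A.~C. Ponce and D.~Spector,
A boxing inequality for the fractional perimeter,
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 20 (2020), 107--141.

\bibitem{PS2} A.~C. Ponce and D.~Spector,
A decomposition by non-negative functions in the Sobolev space $W^{k,1}$,
\emph{Indiana Univ. Math. J.} 69 (2020), 151--169.

\bibitem{R} Yu.~G. Reshetnyak,
Integral representations of differentiable functions in domains with a nonsmooth
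boundary, \emph{Sibirsk. Mat. Zh.} 21 (1980), no.~6, 108--116.

\bibitem{S} J.-O. Str\"omberg,
Bounded mean oscillation with Orlicz norms and duality of Hardy spaces,
\emph{Indiana Univ. Math. J.} 28 (1979), 511--544.

\bibitem{SWZ} W.~Su, Z.~Wang and Y.~R.-Y. Zhang,
Geometric properties of Euclidean domains supporting trace inequalities,
arXiv:2604.20600.

\bibitem{W} J.~Weigt, Variation of the dyadic maximal function,
\emph{Int. Math. Res. Not. IMRN} (2023).

\end{thebibliography}

\end{document}
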